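\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{A Tur\'an-type problem on traces of sets}
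\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $(n,m)\to(a,b)$ means that every family of at least $m$ subsets of $[n]$ has a trace of size at least $b$ on some $a$-element set. Split $[n]$ into $\ell$ almost equal parts, and let $t(n,\ell)$ count the sets that meet every part at most once. A problem of Frankl and Wang asks whether
\[
(n,\,t(n,\ell)+1)\to(\ell+1,\,3\cdot 2^{\ell-1}+1).
\]
For large $n$ this was known when $\ell\le 3$. We prove that, for large $n$, it holds for every $\ell\le 80$ and fails for every sufficiently large $\ell$. We also determine the exponential rate of the failure: the smallest $m$ with $(n,m)\to(\ell+1,3\cdot2^{\ell-1}+1)$ is $(\gamma_\ell+o(1))\,t(n,\ell)$ as $n\to\infty$, where $\gamma_\ell^{1/\ell}\to\sqrt{\e/2}$ as $\ell\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Given a family $\F\subseteq 2^{[n]}$ and a set $Y\subseteq[n]$, the family $\F_{|Y}=\{F\cap Y:F\in\F\}$ is called the \emph{trace} of $\F$ on $Y$. The arrow relation
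\[
(n,m)\to(a,b)
\]
states that whenever $|\F|\ge m$, some $Y$ of size $a$ satisfies $|\F_{|Y}|\ge b$.

\subsection{Background}
The basic result on this relation is due to Sauer \cite{Sa}, Shelah and Perles \cite{Sh}, and Vapnik and Chervonenkis \cite{VC}: we have $(n,m)\to(\ell+1,2^{\ell+1})$ as soon as $m>\sum_{i\le\ell}\binom ni$. If less than a full trace is required, the problem becomes one of Tur\'an type, and few exact answers are known.

There is one case with a natural candidate for every $\ell$. Partition $[n]$ into $\ell$ parts whose sizes differ by at most one, and let $\T(n,\ell)$ consist of the sets that meet every part at most once. Its size is
\[
t(n,\ell)=\prod_{i=0}^{\ell-1}\Big(1+\Big\lfloor\frac{n+i}{\ell}\Big\rfloor\Big).
\]
Among any $\ell+1$ points, two lie in the same part. So every trace of $\T(n,\ell)$ on $\ell+1$ points has at most $3\cdot2^{\ell-1}$ members. Frankl and Wang asked whether a larger family can have this property. We state their question for large $n$.

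\begin{problem}[Frankl and Wang \cite{FW}]\label{prob}
Is it true that, for every $\ell$ and all sufficiently large $n$,
\begin{equation}\label{eq:arrow}
(n,\,t(n,\ell)+1)\to(\ell+1,\,3\cdot2^{\ell-1}+1)\,?
\end{equation}
\end{problem}

The case $\ell=1$ is trivial. To our knowledge, the only other cases that have been settled are the following two.

\begin{theorem}
The relation \eqref{eq:arrow} holds
\begin{itemize}
\item[(i)] for $\ell=2$ and $n\ge3$ \textup{(Frankl \cite{F83})};
\item[(ii)] for $\ell=3$ and $n\ge25$ \textup{(Frankl and Wang \cite{FW})}.
\end{itemize}
\end{theorem}

Problem~\ref{prob} is related to a classical hypergraph problem. Suppose that a family is closed under taking subsets and has no trace larger than $3\cdot2^{\ell-1}$ on $\ell+1$ points. Then no two of its $\ell$-sets share $\ell-1$ points and have their symmetric difference inside a third. By theorems of Bollob\'as \cite{Bo} for $\ell=3$ and Sidorenko \cite{Si} for $\ell=4$, this condition alone allows at most $(1+o(1))(n/\ell)^\ell$ sets of size $\ell$. The approach stops there: for $\ell=5$ and $\ell=6$, blow-ups of Steiner systems satisfy the condition and are denser, as Frankl and F\"uredi \cite{FF} showed. Shearer \cite{She} disproved the related conjecture of Bollob\'as on cancellative hypergraphs for large $\ell$. The condition on traces is more restrictive than the one above, because it involves sets of all sizes.

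A different line of work concerns traces on $n-1$ points. There Frankl \cite{F83} gave each vertex a weight that depends on its link, and bounded the weight by a theorem of Katona \cite{K78}. Piga and Sch\"ulke \cite{PS}, Li, Ma and Rong \cite{LMR}, and Reiher and Sch\"ulke \cite{RS} refined this method and obtained exact results. For further ranges of the parameters, see \cite{AMS,BG}.

\subsection{Our results}
Let $\ex(n,\ell)$ be the largest size of a family $\F\subseteq2^{[n]}$ such that $|\F_{|Y}|\le3\cdot2^{\ell-1}$ whenever $|Y|=\ell+1$. Thus \eqref{eq:arrow} says that $\ex(n,\ell)=t(n,\ell)$. Our first result proves this for many more values of $\ell$.

\begin{theorem}\label{thm:exact}
Let $2\le\ell\le80$ and let $n$ be sufficiently large. Then $\ex(n,\ell)=t(n,\ell)$. Moreover, up to isomorphism, $\T(n,\ell)$ is the only extremal family that is closed under taking subsets.
\end{theorem}

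Our second result shows that this pattern does not continue. We shall see in Section~\ref{sec:pre} that the limit
\[
\gamma_\ell=\lim_{n\to\infty}\frac{\ex(n,\ell)}{(n/\ell)^\ell}=\lim_{n\to\infty}\frac{\ex(n,\ell)}{t(n,\ell)}
\]
exists. A positive answer to Problem~\ref{prob} would give $\gamma_\ell=1$ for all $\ell$.

\begin{theorem}\label{thm:rate}
We have $\gamma_\ell\le(\e/2)^{\ell/2}$ for every $\ell$, and
\[
\lim_{\ell\to\infty}\gamma_\ell^{1/\ell}=\sqrt{\e/2}=1.165\ldots.
\]
\end{theorem}

So the answer to Problem~\ref{prob} is negative, and it changes exactly once as $\ell$ grows.

\begin{corollary}\label{cor}
There is an integer $\ell^*\ge80$ such that \eqref{eq:arrow} holds for all sufficiently large $n$ if and only if $\ell\le\ell^*$.
\end{corollary}

Both upper bounds come from the weight method, in the form used by Li, Ma and Rong \cite{LMR}. They bound the weight of each vertex by Katona's theorem, and show that it is bounded away from the extremal value when the link is not the extremal one. Near a cube, they balance the sets missing from the cube against the sets that leave it. We apply the same steps to links restricted to one suitably chosen $\ell$-set. Our weight is not monotone in the size of a set, so Katona's theorem controls only its increasing half. For $\ell\le80$ this half outweighs the other. For large $\ell$, the bound given by the increasing half alone has the correct exponential order, as we show by superimposing exponentially many $\ell$-partite families.

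\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:pre} collects notation and tools, and defines the weight. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, with a short computation left to Appendix~\ref{app}. Section~\ref{sec:reduce} derives Theorem~\ref{thm:rate} and Corollary~\ref{cor} from Theorem~\ref{thm:aux}, which is proved in Section~\ref{sec:aux}. Section~\ref{sec:end} lists some open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and hereditary families}
We write $\F^{(j)}$ for the family of $j$-element members of $\F$. A \emph{partial transversal} of a partition is a set that meets each class at most once, and a \emph{transversal} meets each class exactly once. A family is \emph{hereditary} if it is closed under taking subsets. By the following lemma, $\ex(n,\ell)$ is attained by a hereditary family.

\begin{lemma}[Alon \cite{Al}, Frankl \cite{F83}]
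For every $\F\subseteq2^{[n]}$ there is a hereditary $\F'\subseteq2^{[n]}$ such that $|\F'|=|\F|$ and $|\F'_{|Y}|\le|\F_{|Y}|$ for all $Y\subseteq[n]$.
\end{lemma}

For hereditary $\F$ we have $\F_{|Y}=\F\cap2^Y$. We call
\[
\rho(\F,Y)=2^{-|Y|}\,|\F\cap2^Y|
\]
the \emph{density} of $\F$ on $Y$. It does not increase when $Y$ is enlarged. Suppose that all members of $\F$ are partial transversals of some partition, and that $Y$ meets at most $r$ of its classes. Since $(1+y)2^{-y}\le(3/4)^{y-1}$ for all integers $y\ge1$, we then have
\begin{equation}\label{eq:partite}
\rho(\F,Y)\le(3/4)^{|Y|-r}.
\end{equation}

\begin{definition}
A hereditary family $\F\subseteq 2^V$ is \emph{$\ell$-admissible} if $\rho(\F,Y)\le3/4$ for every $(\ell+1)$-set $Y\subseteq V$.
\end{definition}

Thus $\ex(n,\ell)$ is the largest size of an $\ell$-admissible family on $n$ points. Such a family has no member larger than $\ell$, so $|\F|=|\F^{(\ell)}|+O(n^{\ell-1})$. Deleting a point preserves admissibility. By averaging, the maximum of $|\F^{(\ell)}|/\binom n\ell$ is therefore non-increasing in $n$, and so $\gamma_\ell$ exists.

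We shall use the following form of Chernoff's bound. Let $S$ be a sum of independent random variables with values in $[0,1]$, and let $\mathbb ES\le\mu$. As $2^y\le1+y$ on $[0,1]$, we have $\mathbb E2^S\le\e^\mu\le2^{2\mu}$. Hence
\begin{equation}\label{eq:chernoff}
\mathbb P(S\ge2\mu+x)\le2^{-x}.
\end{equation}

\subsection{Constructions}
Two operations produce new admissible families from old ones.

\begin{constr}
Let $\F\subseteq2^V$ be hereditary, and replace the points $v\in V$ by pairwise disjoint non-empty classes $V_v$. The \emph{blow-up} of $\F$ consists of the partial transversals $A$ such that $\{v:A\cap V_v\ne\emptyset\}\in\F$.
\end{constr}

\begin{constr}
The \emph{join} of two hereditary families $\F$ and $\G$ on disjoint ground sets is $\F*\G=\{F\cup G:F\in\F,\ G\in\G\}$.
\end{constr}

The density of a join on $Y$ is the product of the densities of its factors on the two parts of $Y$.

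\begin{lemma}\label{lem:ops}
The following hold.
\begin{enumerate}
\item If $\F$ is an $\ell$-admissible family on $N$ points, then every blow-up of $\F$ is $\ell$-admissible, and $\gamma_\ell\ge|\F^{(\ell)}|\,(\ell/N)^\ell$.
\item If $\F$ is $a$-admissible and $\G$ is $b$-admissible, then $\F*\G$ is $(a+b)$-admissible. Consequently $\gamma_{a+b}\ge\gamma_a\gamma_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If an $(\ell+1)$-set contains two points of one class, then the blow-up has density at most $3/4$ on it. Otherwise the density equals that of $\F$ on the corresponding $(\ell+1)$-set. Taking all classes of size $n/N$ gives the bound on $\gamma_\ell$.

(2) A set of $a+b+1$ points has at least $a+1$ points in the ground set of $\F$, or at least $b+1$ in that of $\G$. This proves admissibility. It follows that $\ex((a+b)k,a+b)\ge\ex(ak,a)\ex(bk,b)$, and we let $k\to\infty$.
\end{proof}

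\subsection{Colexicographic order}
In the \emph{colexicographic order} on finite sets of positive integers, $A$ precedes $B$ if the largest element of $A\triangle B$ lies in $B$. Let $\R(m)$ consist of the first $m$ sets, so that $\R(2^i)=2^{[i]}$. We need the Kruskal--Katona theorem and its weighted version.

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{K68}]\label{thm:KK}
Let $\D$ be a finite hereditary family. If, for every $j$, we replace $\D^{(j)}$ by the first $|\D^{(j)}|$ sets of size $j$ in colexicographic order, then the resulting family is hereditary.
\end{theorem}

\begin{theorem}[Katona \cite{K78}]\label{thm:Kat}
Let $\D$ be a finite hereditary family, and let $f$ be a non-increasing real function on the non-negative integers. Then
\[
\sum_{A\in\D}f(|A|)\ge\sum_{A\in\R(|\D|)}f(|A|).
\]
\end{theorem}

Replacing $f$ by $-f$ shows that the inequality is reversed for non-decreasing functions.

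\subsection{Links and weights}
Let $\F\subseteq2^V$ be $\ell$-admissible, let $E\in\F^{(\ell)}$, and let $v\in V$. The \emph{link of $v$ in $E$} is the hereditary family
\[
\D(E,v)=\{A\subseteq E\setminus\{v\}:A\cup\{v\}\in\F\}.
\]
If $v\in E$, then $\D(E,v)=2^{E\setminus\{v\}}$. If $v\notin E$, then $|\D(E,v)|=|\F_{|E\cup\{v\}}|-2^\ell$. In both cases
\begin{equation}\label{eq:link}
|\D(E,v)|\le2^{\ell-1}.
\end{equation}
For $A\in\F$, let $d(A)$ be the number of points $v\notin A$ with $A\cup\{v\}\in\F$. For $0\le j\le\ell-1$, let $d_j(E)$ be the average of $d(A)$ over the $j$-subsets $A$ of $E$. Double counting gives
\begin{equation}\label{eq:dj}
\frac{\ell\,d_j(E)}{\ell-j}=\sum_{v\in V}\frac{|\D(E,v)^{(j)}|}{\binom{\ell-1}{j}}.
\end{equation}

The next lemma is a counting version of the usual entropy bound for a random ordered edge. Chao and Yu \cite{CY} use such entropy bounds for hypergraph Tur\'an problems.

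\begin{lemma}\label{lem:edge}
If $\F^{(\ell)}\neq\emptyset$, then some $E\in\F^{(\ell)}$ satisfies $\ell!\,|\F^{(\ell)}|\le\prod_{j=0}^{\ell-1}d_j(E)$.
\end{lemma}

\begin{proof}
Start from the empty set. As long as it is possible, add a point chosen uniformly among those that keep the set in $\F$. A given ordering $(v_1,\dots,v_\ell)$ of a member of $\F^{(\ell)}$ is produced with probability $\prod_{j=0}^{\ell-1}d(\{v_1,\dots,v_j\})^{-1}$. These probabilities sum to at most one. So for some $E$, their average over the orderings of $E$ is at most $1/(\ell!\,|\F^{(\ell)}|)$. The function $\prod_jx_j^{-1}$ is convex for positive $x_j$. By Jensen's inequality, the same average is at least $\prod_jd_j(E)^{-1}$.
\end{proof}

\begin{definition}
For a family $\D$ of proper subsets of an $\ell$-set, put
\[
W_\ell(\D)=\frac1\ell\sum_{A\in\D}\binom{\ell-1}{|A|}^{-1}.
\]
The \emph{weight} of $v$ with respect to $E$ is $\omega_E(v)=W_\ell(\D(E,v))$.
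\end{definition}

By \eqref{eq:dj}, we have $\sum_jd_j(E)/(\ell-j)=\sum_v\omega_E(v)$. The inequality of arithmetic and geometric means now shows that the set $E$ of Lemma~\ref{lem:edge} satisfies
\begin{equation}\label{eq:weight}
|\F^{(\ell)}|\le\prod_{j=0}^{\ell-1}\frac{d_j(E)}{\ell-j}\le\bigg(\frac1\ell\sum_{v\in V}\omega_E(v)\bigg)^{\ell}.
\end{equation}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\subsection{Preparation}
Call a subfamily of $2^E$ a \emph{half-cube} if it equals $2^{E\setminus\{u\}}$ for some $u\in E$. In $\T(n,\ell)$ every link $\D(E,v)$ is a half-cube, and every weight is $1$. The main step is to show that every other possible link is lighter.

\begin{lemma}[key lemma]\label{lem:key}
Let $\ell\le80$, and let $\D\subseteq2^{[\ell]}$ be hereditary with $|\D|\le2^{\ell-1}$. Then $W_\ell(\D)\le1$, with equality if and only if $\D$ is a half-cube.
\end{lemma}

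\subsection{Proof of Lemma~\ref{lem:key}}
We first reduce to the case $\ell=80$. For $0\le j\le\ell-1$ we have
\[
\frac1{\ell\binom{\ell-1}j}=\frac1{(\ell+1)\binom\ell j}+\frac1{(\ell+1)\binom\ell{j+1}}.
\]
So the family $\D'=\D*2^{\{\ell+1\}}$ satisfies $W_{\ell+1}(\D')=W_\ell(\D)$. It has at most $2^\ell$ members, and it is a half-cube exactly when $\D$ is one. Hence we may assume that $\ell=80$.

Put $w_j=\binom{79}j^{-1}$ and $w(\G)=\sum_{A\in\G}w_{|A|}$. The sequence $w_j$ decreases for $j\le39$, increases for $j\ge40$, and satisfies $w_j=w_{79-j}$. A half-cube has $w(\D)=80$. If $\D$ contains a $79$-set, then it is a half-cube, because $|\D|\le2^{79}$. We therefore assume that $\D$ contains no $79$-set, and prove that $w(\D)<80$.

By Theorem~\ref{thm:KK}, we may assume that each $\D^{(j)}$ is an initial segment of the $j$-sets in colexicographic order. We compare $\D$ with the cube $2^{[79]}$ through the missing sets and the added sets,
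\[
\M=2^{[79]}\setminus\D\qquad\text{and}\qquad\A=\{A\in\D:80\in A\}.
\]
We have $|\A|\le|\M|$ and $[79]\in\M$, and we must show that $w(\A)<w(\M)$. This is clear if $\A$ is empty, so assume that $\{80\}\in\A$.

If $\A$ has a member of size $j$, then $\D$ contains all $j$-subsets of $[79]$, and hence all smaller ones. So every member of $\M$ is larger than every member of $\A$.

Let $\A_0$ consist of the members of $\A$ of size at most $39$, and put $X=|\A_0|\ge1$. Let $\M_0$ consist of $X$ largest members of $\M$, with ties broken arbitrarily. Since $w_j$ increases for $j\ge40$, each member of $\A\setminus\A_0$ is lighter than each member of $\M$. Also $|\A\setminus\A_0|\le|\M\setminus\M_0|$. Thus $w(\A\setminus\A_0)\le w(\M\setminus\M_0)$, and it remains to prove
\begin{equation}\label{eq:goal}
w(\A_0)<w(\M_0).
\end{equation}

\begin{claim}\label{cl:gain}
Let $1\le t\le39$. If $X\le S_t:=\sum_{j=0}^{t-1}\binom{79}j$, then $w(\A_0)\le G_t:=\sum_{j=1}^t\frac j{80-j}$.
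\end{claim}

\begin{proof}
There are $\binom{79}{j-1}$ subsets of $[80]$ of size $j$ that contain $80$, and their total weight is $j/(80-j)$. Those of size at most $t$ number $S_t$. They are the heaviest among the sets of size at most $39$ that contain $80$.
\end{proof}

\begin{claim}\label{cl:loss}
Let $0\le i\le79$. If $X\ge2^i$, then $w(\M_0)\ge L_i:=\dfrac{80\,(1-2^{i-80})}{80-i}$.
\end{claim}

\begin{proof}
The family $\M_0$ is closed under taking supersets in $[79]$. So the complements of its members form a hereditary family of size $X$, which has the same weight as $\M_0$. Apply Theorem~\ref{thm:Kat} to this family, with $f(j)=w_j$ for $j\le39$ and $f(j)=0$ for $j\ge40$. Writing $s=79-i$, we obtain
\[
w(\M_0)\ge\sum_{j=0}^{39}\frac{\binom ij}{\binom{79}j}
=\sum_{j=0}^{39}\frac{\binom{79-j}s}{\binom{79}s}
=\frac{\binom{80}{s+1}-\binom{40}{s+1}}{\binom{79}s}
\ge\frac{80}{s+1}\big(1-2^{-s-1}\big).\qedhere
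\]
\end{proof}

By the definition of $\A_0$ we have $1\le X\le S_{39}$. For every $X$ in this range, the table in Appendix~\ref{app} gives $i$ and $t$ with $2^i\le X\le S_t$ and $G_t<L_i$. The two claims now yield \eqref{eq:goal}.\qed

\subsection{Completing the proof of Theorem~\ref{thm:exact}}
Fix $2\le\ell\le80$; asymptotic notation in this subsection refers to $n\to\infty$. Let $\F$ be an $\ell$-admissible family of size $\ex(n,\ell)$ on an $n$-set $V$. Since $|\F|\ge t(n,\ell)$, we have
\begin{equation}\label{eq:many}
|\F^{(\ell)}|\ge(1-o(1))(n/\ell)^\ell.
\end{equation}

We begin with Zykov's symmetrization \cite{Zy}. Let $\deg(x)$ count the members of $\F$ that contain $x$, and let $\deg(x,y)$ count those that contain both $x$ and $y$. Delete a point $x$ and blow up another point $y$ into a class of size two. By Lemma~\ref{lem:ops} the new family is admissible, so it is not larger than $\F$. This gives
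\begin{equation}\label{eq:zykov}
\deg(x)\ge\deg(y)-\deg(x,y)\qquad\text{for all }x\ne y.
\end{equation}
In particular, $\deg(x)=\deg(y)$ whenever $\{x,y\}\notin\F$.

Suppose that $x,y,z$ are distinct, $\{x,y\},\{x,z\}\notin\F$ and $\{y,z\}\in\F$. Delete $y$ and $z$, and blow up $x$ into a class of size three. The size of the family grows by
\[
2\deg(x)-\deg(y)-\deg(z)+\deg(y,z)=\deg(y,z)>0,
\]
which is impossible. Hence $V$ has a partition into classes $V_1,\dots,V_N$ such that a pair belongs to $\F$ exactly when its points lie in different classes. All members of $\F$ are partial transversals of this partition.

Let $E$ satisfy \eqref{eq:weight}. We may assume that $E$ meets $V_1,\dots,V_\ell$, and we put $U=V_1\cup\dots\cup V_\ell$. By \eqref{eq:link} and Lemma~\ref{lem:key}, all weights $\omega_E(v)$ are at most $1$. If $v\notin U$, then $\D(E,v)$ contains every singleton of $E$, so it is not a half-cube. There are only finitely many possible links, and so $\omega_E(v)\le1-c$ for some constant $c=c(\ell)>0$. Comparing \eqref{eq:weight} with \eqref{eq:many}, we get $|V\setminus U|=o(n)$.

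It follows that at least $(1-o(1))(n/\ell)^\ell$ transversals of $V_1,\dots,V_\ell$ belong to $\F$. Therefore $|V_i|=(1+o(1))n/\ell$ for $i\le\ell$, and only $o(n^\ell)$ of these transversals are missing from $\F$.

We claim that $U=V$. Suppose that $v\notin U$. By \eqref{eq:many}, some point has degree $\Omega(n^{\ell-1})$. As $\deg(v,y)=O(n^{\ell-2})$ for all $y\neq v$, \eqref{eq:zykov} gives $\deg(v)=\Omega(n^{\ell-1})$. Only $o(n^{\ell-1})$ members containing $v$ have size less than $\ell$ or have a second point outside $U$. So there are $\Omega(n^{\ell-1})$ sets $A\subseteq U$ of size $\ell-1$ with $A\cup\{v\}\in\F$. They extend to $\Omega(n^\ell)$ different transversals of $V_1,\dots,V_\ell$, and one of these, say $E'=A\cup\{u\}$, belongs to $\F$. Then $\D(E',v)$ contains $2^A$ and also $\{u\}$, contradicting \eqref{eq:link}.

Hence $N=\ell$ and $|\F|\le\prod_{i=1}^\ell(1+|V_i|)\le t(n,\ell)$. Equality requires that the class sizes differ by at most one and that every partial transversal belongs to $\F$. Thus $\F\cong\T(n,\ell)$.\qed

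\section{Proof of Theorem~\ref{thm:rate}: reducing to Theorem~\ref{thm:aux}}\label{sec:reduce}

For the upper bound, we keep only the increasing half of the weight.

\begin{lemma}\label{lem:upper}
As $\ell\to\infty$, we have $\gamma_\ell\le(\e/2)^{\ell/2}\,\e^{O(\sqrt\ell)}$.
\end{lemma}

\begin{proof}
Let $\F$ be an $\ell$-admissible family on $n$ points with $\F^{(\ell)}\ne\emptyset$, and let $E$ be given by Lemma~\ref{lem:edge}. Put $h=\lfloor\ell/2\rfloor$. Define $f(j)=\binom{\ell-1}{\max\{j,h\}}^{-1}$ for $j\le\ell-1$, and $f(j)=1$ for $j\ge\ell$. This function is positive and non-decreasing. By \eqref{eq:link} and Theorem~\ref{thm:Kat}, every point $v$ satisfies
\[
\sum_{A\in\D(E,v)}f(|A|)\le\sum_{A\subseteq[\ell-1]}f(|A|)\le\ell-h+\frac{2^{\ell-1}}{\binom{\ell-1}h}=\ell-h+O(\sqrt\ell).
\]
Summing over $v$ and using \eqref{eq:dj}, we obtain
\[
\sum_{j=h}^{\ell-1}\frac{\ell\,d_j(E)}{\ell-j}\le n\big(\ell-h+O(\sqrt\ell)\big).
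\]
By the inequality of arithmetic and geometric means, the product of these $\ell-h$ terms is at most $n^{\ell-h}\e^{O(\sqrt\ell)}$. For $j<h$ we use $d_j(E)\le n$. Lemma~\ref{lem:edge} then gives
\[
|\F^{(\ell)}|\le\Big(\frac n\ell\Big)^\ell\cdot\frac{\ell^h(\ell-h)!}{\ell!}\,\e^{O(\sqrt\ell)}.
\]
By Stirling's formula, $\ell^h(\ell-h)!/\ell!=O\big((\e/2)^{\ell/2}\big)$.
\end{proof}

The matching lower bound rests on the following statement.

\begin{theorem}\label{thm:aux}
Let $g$ be a sufficiently large even integer, let $B$ be sufficiently large in terms of $g$, and put $\ell=gB$. Then there is an $\ell$-admissible family $\F$ on $g\ell$ points with
\[
|\F^{(\ell)}|\ge\frac{g^\ell}2\bigg(\frac{(\e/2)^{g/2}}{640g^4}\bigg)^B.
\]
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate} (assuming Theorem~\ref{thm:aux})]
By Lemma~\ref{lem:ops}(2) and Fekete's lemma, $\gamma_\ell^{1/\ell}$ tends to $\gamma:=\sup_\ell\gamma_\ell^{1/\ell}$. Lemma~\ref{lem:upper} gives $\gamma\le\sqrt{\e/2}$, and hence $\gamma_\ell\le(\e/2)^{\ell/2}$ for every $\ell$. By Theorem~\ref{thm:aux} and Lemma~\ref{lem:ops}(1),
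\[
\gamma_{gB}\ge\frac12\bigg(\frac{(\e/2)^{g/2}}{640g^4}\bigg)^B.
\]
Letting $B\to\infty$ gives $\gamma\ge\sqrt{\e/2}\,(640g^4)^{-1/g}$. Letting $g\to\infty$ gives $\gamma\ge\sqrt{\e/2}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
Suppose that $\ex(n,\ell)>t(n,\ell)$, and put $k=\lfloor n/\ell\rfloor$. Join an extremal $\ell$-admissible family with $\T(k,1)$. By Lemma~\ref{lem:ops}(2),
\[
\ex(n+k,\ell+1)>(1+k)\,t(n,\ell)=t(n+k,\ell+1).
\]
So if \eqref{eq:arrow} fails for infinitely many $n$ at some value $\ell$, then it does so at $\ell+1$. By Theorem~\ref{thm:rate} this happens for some $\ell$, and by Theorem~\ref{thm:exact} it does not happen for $\ell=80$.
\end{proof}

\section{Proof of Theorem~\ref{thm:aux}: superimposing partite families}\label{sec:aux}

The family $\F$ will be a union of many $\ell$-partite families. We arrange that each of them has density slightly below $3/4$ on every $(\ell+1)$-set, and that on any such set all but one of them together contribute almost nothing. The construction has two levels, in the manner of a concatenated code \cite{Fo}. The next lemma supplies the inner level.

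\begin{lemma}\label{lem:block}
Let $g$ be a sufficiently large even integer, and let $V$ be a set of size $g^2$. There are an integer $m\ge\e^g/g$ and hereditary families $\G_1,\dots,\G_m\subseteq2^V$ with the following properties.
\begin{itemize}
\item[(a)] Each $\G_i$ consists of partial transversals of some partition of $V$ into $g$ classes.
\item[(b)] Each $\G_i$ has at least $g^g/(2g^2)$ members of size $g$, and no $g$-set belongs to two of the families.
\item[(c)] No two $g$-sets in the same family $\G_i$ share exactly $g-1$ points.
\item[(d)] Every $A\subseteq V$ belongs to at most $80g^2\,(2/\e)^{g/2}\,2^{g/2-|A|}\,m$ of the families.
\end{itemize}
\end{lemma}

We prove the lemma in Subsection~\ref{subsec:block}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:aux} (assuming Lemma~\ref{lem:block})]
Take disjoint copies $V_1,\dots,V_B$ of $V$, which we call \emph{blocks}. Together they have $g^2B=g\ell$ points. For a word $c\in[m]^B$, let
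\[
\F_c=\G_{c_1}*\dots*\G_{c_B},
\]
where $\G_{c_b}$ is placed on $V_b$. By (a), $\F_c$ consists of partial transversals of a partition into $\ell$ classes. Below, $Y$ always denotes a set of $\ell+1$ points, and $Y_b=Y\cap V_b$.

\begin{claim}\label{cl:one}
For all $c$ and $Y$, we have $\rho(\F_c,Y)\le\frac34-2^{-g-1}$.
\end{claim}

\begin{proof}
If $Y$ meets at most $\ell-1$ classes, then $\rho(\F_c,Y)\le9/16$ by \eqref{eq:partite}. Otherwise $Y$ meets one class twice and every other class once. Let $V_b$ be the block containing the former class. Then $Y_b$ has $g+1$ points and contains $3\cdot2^{g-1}$ partial transversals. Two of these have size $g$, and they share $g-1$ points. By (c), at least one of the two is not in $\G_{c_b}$. So $\rho(\F_c,Y)\le\rho(\G_{c_b},Y_b)\le\frac34-2^{-g-1}$.
\end{proof}

Put $z=(1-2^{-g})^{B/4}$.

\begin{claim}\label{cl:two}
If $c$ and $c'$ differ in at least $B/2$ positions, then $\rho(\F_c,Y)\,\rho(\F_{c'},Y)\le z^2$ for all $Y$.
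\end{claim}

\begin{proof}
Let $x=\sum_b\max\{|Y_b|-g,0\}$. Since $|Y|=gB+1$, at most $x$ blocks have $|Y_b|>g$, and at most $x-1$ have $|Y_b|<g$. By \eqref{eq:partite}, the blocks with $|Y_b|>g$ contribute a factor of at most $(3/4)^{2x}\le(1-2^{-g})^{2x}$ to the product of the two densities.

At least $B/2-2x$ blocks have $|Y_b|=g$ and $c_b\ne c'_b$. In each of them, by (b), the set $Y_b$ is missing from $\G_{c_b}$ or from $\G_{c'_b}$. So each such block contributes a factor of at most $1-2^{-g}$. Altogether the product is at most $(1-2^{-g})^{B/2}$.
\end{proof}

Call a set \emph{large} if it has at least $\ell/2-B$ points. Let $\rho^+(c,Y)$ be $2^{-|Y|}$ times the number of large subsets of $Y$ that belong to $\F_c$. Put
\[
M=\bigg\lfloor\bigg(\frac{(\e/2)^{g/2}}{320g^2}\bigg)^B\bigg\rfloor.
\]
As $g$ is large, the quantity being rounded is at least $1$, so $M$ is at least half of it.

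\begin{claim}\label{cl:code}
There is a set $C\subseteq[m]^B$ of $M$ words, any two of which differ in at least $B/2$ positions, such that every $Y$ satisfies
\begin{equation}\label{eq:sum}
\sum_{c\in C}\min\{\rho^+(c,Y),z\}\le2^{1-B}+(g^2B+2)z.
\end{equation}
\end{claim}

\begin{proof}
Choose $M$ words independently and uniformly. The probability that some two of them agree in more than $B/2$ positions is at most
\[
M^2\,2^Bm^{-B/2}\le\Big(2\sqrt g\,\big(\sqrt\e/2\big)^g\Big)^B<\frac12,
\]
because $\sqrt\e<2$ and $g$ is large.

For a large set $A$ and a uniformly random word $c$, property (d) gives
\[
\mathbb P(A\in\F_c)\le\big(80g^2(2/\e)^{g/2}\big)^B\,2^{\ell/2-|A|}\le\big(160g^2(2/\e)^{g/2}\big)^B\le\frac{2^{-B}}M.
\]
Hence $\mathbb E\rho^+(c,Y)\le2^{-B}/M$ for each $Y$. Apply \eqref{eq:chernoff} to the $M$ variables $\min\{\rho^+(c,Y),z\}/z$, with $\mu=2^{-B}/z$ and $x=g^2B+2$. It shows that \eqref{eq:sum} fails for a given $Y$ with probability at most $2^{-g^2B-2}$. There are at most $2^{g^2B}$ sets $Y$, so with positive probability both requirements hold.
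\end{proof}

Let $\F=\bigcup_{c\in C}\F_c$, which is a hereditary family. Fix $Y$. By Hoeffding's inequality, the proportion of subsets of $Y$ that are not large is at most $\exp(-2B^2/(\ell+1))$. By Claim~\ref{cl:two}, at most one word $c\in C$ has $\rho(\F_c,Y)>z$. We bound the contribution of that word by Claim~\ref{cl:one}. The large subsets contributed by all other words are bounded by \eqref{eq:sum}. This gives
\[
\rho(\F,Y)\le\Big(\frac34-2^{-g-1}\Big)+\exp\Big(-\frac{2B^2}{gB+1}\Big)+2^{1-B}+(g^2B+2)z.
\]
For fixed $g$, the last three terms tend to zero as $B\to\infty$. So $\F$ is $\ell$-admissible when $B$ is large.

Finally, an $\ell$-set in $\F_c$ has exactly $g$ points in each block, so by (b) it determines $c$. Using (b) once more, we get
\[
|\F^{(\ell)}|\ge M\Big(\frac{g^g}{2g^2}\Big)^B\ge\frac{g^\ell}2\bigg(\frac{(\e/2)^{g/2}}{640g^4}\bigg)^B.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:block}}\label{subsec:block}
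Consider a uniformly random partition of $V$ into $g$ classes of size $g$. For $0\le j\le g$, a fixed $j$-set is a partial transversal with probability
\[
P_j=\prod_{i=0}^{j-1}\frac{g^2-gi}{g^2-i}.
\]
Clearly $P_j\ge P_g$. Put $p_j=\prod_{i<j}(1-i/g)$. Since $\prod_{i<g}(1-i/g^2)\ge1/2$, we have $P_j\le2p_j$. The ratio of $2^{j+1}p_{j+1}$ to $2^jp_j$ is $2(1-j/g)$, so $2^jp_j$ attains its maximum at $j=g/2$. Stirling's bounds $\sqrt{2\pi k}\,(k/\e)^k\le k!\le\e\sqrt k\,(k/\e)^k$ give
\[
p_{g/2}=\frac{g!}{(g/2)!\,g^{g/2}}\le2(2/\e)^{g/2}\qquad\text{and}\qquad p_g=\frac{g!}{g^g}\le\e^{1-g}\sqrt g.
\]
Therefore
\begin{equation}\label{eq:P}
P_j\le4(2/\e)^{g/2}\,2^{g/2-j}\qquad\text{and}\qquad P_g\le6\sqrt g\,\e^{-g}.
\end{equation}

Let $m_0=\lfloor1/(8P_g)\rfloor$, so that $1/9\le m_0P_g\le1/8$ for large $g$. Choose $m_0$ partitions as above, independently. Apply \eqref{eq:chernoff} with $x=g^2+2$, and take a union bound over the subsets of $V$. With probability at least $3/4$, every set $A$ with $|A|\le g$ is a partial transversal of at most
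\begin{equation}\label{eq:count}
2m_0P_{|A|}+g^2+2\le10g^2m_0P_{|A|}
\end{equation}
of the partitions. Here we used $m_0P_{|A|}\ge1/9$.

Each partition has $g^g$ transversals. Call one of them \emph{private} if it is not a transversal of any of the other $m_0-1$ partitions. Call a partition \emph{good} if at least half of its transversals are private. For a given partition, the expected proportion of transversals that are not private is at most $m_0P_g\le1/8$. By Markov's inequality, the partition is good with probability at least $3/4$. By Markov's inequality again, with probability at least $1/2$ at least half of the partitions are good.

Fix an outcome in which both this event and \eqref{eq:count} hold, and keep only the good partitions. Their number $m$ satisfies $m\ge m_0/2\ge1/(18P_g)\ge\e^g/g$, by \eqref{eq:P}.

To obtain (c), we use the device of Graham and Sloane \cite{GS}. Identify $V$ with $\mathbb Z/g^2\mathbb Z$. For the $i$-th good partition, sort its private transversals by the sum of their elements, and select those with the most frequent sum. Let $\G_i$ consist of the selected transversals and all partial transversals of size less than $g$.

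The family $\G_i$ is hereditary, and (a) and (b) hold by construction. Two $g$-sets that share exactly $g-1$ points have different sums, which gives (c). Property (d) is trivial for $|A|>g$. For $|A|\le g$ it follows from \eqref{eq:P}, \eqref{eq:count} and $m_0\le2m$.\qed

\section{Concluding remarks}\label{sec:end}

We have shown that, for large $n$, the family $\T(n,\ell)$ is extremal up to a threshold $\ell^*\ge80$, and that for large $\ell$ it falls short by a factor of $(\e/2)^{\ell/2-o(\ell)}$. We have not determined the threshold.

\begin{question}
What is the value of $\ell^*$?
\end{question}

The number $80$ was chosen to keep the table in Appendix~\ref{app} short, and we do not claim that it is the limit of Lemma~\ref{lem:key}. That lemma must fail for large $\ell$, since by \eqref{eq:weight} it implies $\gamma_\ell=1$. In the other direction, the proof of Theorem~\ref{thm:aux} needs $B$ to exceed $2^g$, so the upper bound that it gives on $\ell^*$ is enormous. A counterexample of moderate size would be of interest.

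Theorem~\ref{thm:exact} is stated only for large $n$, and we have not looked for the smallest $n$ from which it holds. It would also be interesting to know the order of magnitude of the error term $\frac\ell2\log(\e/2)-\log\gamma_\ell$.

Finally, the proof of Lemma~\ref{lem:upper} uses admissibility only through \eqref{eq:link}. It therefore gives some upper bound when $3/4$ is replaced by any larger density, and this leads to the following question.

\begin{question}
Fix $3/4<\theta<1$. Consider hereditary families on $n$ points whose density on every $(\ell+1)$-set is at most $\theta$, and let $\pi_\ell(\theta)$ be the limit, as $n\to\infty$, of their maximum size divided by $\binom n\ell$. How does $\pi_\ell(\theta)^{1/\ell}$ behave as $\ell\to\infty$?
\end{question}

For $\theta=3/4$, Theorem~\ref{thm:rate} says that $\pi_\ell(\theta)^{1/\ell}\to1/\sqrt{2\e}$.

\appendix
\section{The computation in Lemma~\ref{lem:key}}\label{app}

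Recall that
\[
S_t=\sum_{j=0}^{t-1}\binom{79}j,\qquad G_t=\sum_{j=1}^t\frac j{80-j},\qquad L_i=\frac{80\,(1-2^{i-80})}{80-i}.
\]
For each $1\le X\le S_{39}$ we need $i$ and $t$ with $2^i\le X\le S_t$ and $G_t<L_i$. If $X\ge2^{75}$, take $i=75$ and $t=39$; then $G_{39}<14.96$ and $L_{75}=15.5$. The remaining values of $X$ are divided into the intervals $2^i\le X<2^{i'}$ listed below. In every row, $2^{i'}<S_t$ and $G_t<L_i$.

\begin{center}
\begin{tabular}{rrrllrr}
\toprule
$i$ & $i'$ & $t$ & $2^{i'}<$ & $S_t>$ & $G_t<$ & $L_i>$\\
\midrule
73 & 75 & 34 & $3.8\cdot10^{22}$ & $5.3\cdot10^{22}$ & 10.643 & 11.339\\
71 & 73 & 31 & $9.5\cdot10^{21}$ & $1.2\cdot10^{22}$ & 8.535 & 8.871\\
70 & 71 & 29 & $2.4\cdot10^{21}$ & $3.8\cdot10^{21}$ & 7.302 & 7.992\\
69 & 70 & 28 & $1.2\cdot10^{21}$ & $1.9\cdot10^{21}$ & 6.734 & 7.269\\
68 & 69 & 27 & $6.0\cdot10^{20}$ & $9.6\cdot10^{20}$ & 6.195 & 6.665\\
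66 & 68 & 26 & $3.0\cdot10^{20}$ & $4.4\cdot10^{20}$ & 5.686 & 5.713\\
64 & 66 & 24 & $7.4\cdot10^{19}$ & $7.9\cdot10^{19}$ & 4.750 & 4.999\\
62 & 64 & 23 & $1.9\cdot10^{19}$ & $3.0\cdot10^{19}$ & 4.321 & 4.444\\
60 & 62 & 22 & $4.7\cdot10^{18}$ & $1.1\cdot10^{19}$ & 3.918 & 3.999\\
55 & 60 & 20 & $1.16\cdot10^{18}$ & $1.26\cdot10^{18}$ & 3.183 & 3.199\\
49 & 55 & 18 & $3.7\cdot10^{16}$ & $1.0\cdot10^{17}$ & 2.538 & 2.580\\
34 & 49 & 15 & $5.7\cdot10^{14}$ & $1.5\cdot10^{15}$ & 1.728 & 1.739\\
0 & 34 & 9 & $1.8\cdot10^{10}$ & $2.9\cdot10^{10}$ & 0.612 & 0.999\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
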